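\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\SLP}{SLP}
\DeclareMathOperator{\st}{st}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
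\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Volumes of rod complements and binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Do, Hui and Purcell asked for upper and lower bounds on the volume of a rod complement in the $3$-torus that are linear in one and the same quantity. We find such a quantity for a family of packings of $6n+2$ rods, indexed by the permutations of $n$ letters. Up to absolute constants, the volume is the length of the shortest straight-line program for a list of words read from the positions of the rods. We then show that the volume equals the optimal cost of searching for the permutation in a dynamic binary search tree, up to a factor that grows more slowly than any iterate of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

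Crystallographers use packings of straight cylinders to describe structures built from chains of atoms \cite{OA}. Dividing by the translation lattice turns such a packing into a link of closed geodesics, or \emph{rods}, in the $3$-torus $\TT^3$. Hui and Purcell \cite{HP} brought hyperbolic geometry to this subject, and Hui \cite{Hui} decided exactly which rod complements are hyperbolic. The next question is how the geometry, and first of all the volume, depends on the rods.

Do, Hui and Purcell \cite{DHP} bounded the volume in terms of the direction vectors, and asked for upper and lower bounds that are linear in the same quantity. Such bounds are known for rods stacked in parallel planes and crossed by one further rod \cite{DHP,RM}. With many parallel rods, the positions matter as well as the directions. The general estimates of Brock \cite{Brock} and of Cremaschi, Rodr\'{\i}guez-Migueles and Yarmola \cite{CRY} then have constants that depend on the number of rods.

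In this paper we treat packings shaped like a loom. A row of parallel rods forms a grating, and further rods are threaded through its gaps in the order given by a permutation $\sigma$ of $\{1,\dots,n\}$. The complement $M_\sigma$ is described in Definition~\ref{Def:Loom}. In the free group on $y_1,\dots,y_n$, put
\[
w_t^-=\prod_{s<t,\ \sigma(s)<\sigma(t)}y_s,\qquad
w_t^+=\prod_{s>t,\ \sigma(s)<\sigma(t)}y_s,
\]
with the factors in order of increasing $s$. Let $\SLP(\sigma)$ be $n$ plus the least number of multiplications and inversions needed to produce all these words from the generators and the identity, when intermediate results may be reused. This is the length of a shortest \emph{straight-line program}.

\begin{named}{Theorem~\ref{Thm:SLP}}
There are absolute constants $c,C>0$ such that, for all $n\ge2$ and all $\sigma$,
\[ c\,\SLP(\sigma)\le \Vol(M_\sigma)\le C\,\SLP(\sigma). \]
\end{named}

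Our second result relates the volume to a much studied quantity. Consider sequences $T_1,\dots,T_n$ of binary search trees on the keys $1,\dots,n$ in which $T_t$ has root $\sigma(t)$. Let $\OPT(\sigma)$ be $n$ plus the least total number of rotations needed to pass through such a sequence. This is the offline optimum in Wilber's form \cite{Wilber}, the benchmark in the dynamic optimality conjecture of Sleator and Tarjan \cite{ST}. Write $\log^*n$ for the number of times $\log_2$ must be applied to $n$ to reach a number at most $1$.

\begin{named}{Theorem~\ref{Thm:BST}}
There is an absolute constant $C$ such that, for all $n\ge2$ and all $\sigma$,
\[ \exp\bigl(-C\,4^{\log^*n}\bigr)\OPT(\sigma)\le \Vol(M_\sigma)\le C\,\OPT(\sigma). \]
\end{named}

The factor $\exp(C4^{\log^*n})$ is $o(\log\log\cdots\log n)$ for any fixed number of logarithms. Finding lower bounds that match $\OPT$ is a central part of the dynamic optimality problem. As far as we know, the best published guarantee is a factor $O(\log\log n)$, due to Demaine, Harmon, Iacono and P\u{a}tra\c{s}cu \cite{DHIP}; see \cite{Splay,Greedy} for recent work near that ratio. Hyperbolic volume is therefore a lower bound with a much better guarantee. In the other direction, the theorem shows that a uniform estimate for the volumes of all rod complements would have to estimate $\OPT$ almost exactly.

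The use of volume to bound rotations goes back to Sleator, Tarjan and Thurston \cite{STT}, who treated the distance between two trees. The upper bounds above are in that spirit, and follow quickly from an inequality of Cooper \cite{Cooper}. The work lies in the converse, where a program or a sequence of trees must be extracted from the volume alone. We move a set of points on a line so as to decrease the renormalized volume of a manifold that contains the rods still to come. The idea of descending renormalized volume, with surgeries along the way, is due to Bridgeman, Brock and Bromberg \cite{BBB1,BBB2}. Our steps are concentrated at single points of one geodesic, which makes the constants absolute. To turn the motion into trees we use weight-balanced trees \cite{BM}, the spectral gap of $\HH^2$, and a sampling lemma of Beimel, Nissim and Stemmer \cite{BNS}.

\section{Preliminaries}

We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$, and $A\asymp B$ if also $B\lesssim A$.

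\subsection{Loom links}

\begin{definition}[Loom link]\label{Def:Loom}
The \emph{loom link} of $\sigma$ consists of the following $6n+2$ rods in $\TT^3=\RR^3/\ZZ^3$:
\begin{enumerate}
\item the $(0,0,1)$-rods over $(0,0)$, over $(\frac12,0)$, and over $(\frac{i}{2n},\frac12)$ for $0\le i<2n$;
\item for $1\le t\le n$, the two $(1,0,0)$-rods $y=\pm\frac14$ at height $\frac{2t-1}{2n}$;
\item for $1\le t\le n$, the two $(0,1,0)$-rods $x=\pm\frac{2\sigma(t)-1}{4n}$ at height $\frac tn$.
\end{enumerate}
Its complement is denoted by $M_\sigma$.
\end{definition}

\begin{lemma}
The manifold $M_\sigma$ is hyperbolic, and $\Vol(M_\sigma)\gtrsim n$.
\end{lemma}

\begin{proof}
By \cite{Hui}, a rod complement with three independent rods is hyperbolic if every flat annulus between two parallel rods meets another rod. Project along one coordinate direction. The rods in that direction become points, and the other rods form a rectangular grid with at most one point in each cell. So every segment joining two of the points crosses the grid. The volume bound follows from the number of cusps \cite{Adams}.
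\end{proof}

The involution $(x,y,z)\mapsto(-x,-y,z)$ acts freely on $M_\sigma$. Its quotient $M^\circ$ is hyperbolic, with half the volume. To describe it, let $P$ be the square $[0,\frac12]^2$ with the points
\[ p_{-1}=(0,0),\qquad p_i=(\tfrac i{2n},\tfrac12)\quad(0\le i\le n),\qquad p_\infty=(\tfrac12,0) \]
removed. We regard $P$ as an ideal polygon. Its sides are the bottom $\sB$, the left side $\sL$, the right side $\sR$, and the \emph{gaps} $1,\dots,n$, where gap $j$ joins $p_{j-1}$ to $p_j$. The double of $P$ is a punctured sphere $S$. Let $h\subset S$ be the double of an arc from $\sL$ to $\sR$, and $v_j$ the double of an arc from $\sB$ to gap $j$. Then $M^\circ$ is the complement in $S\times\mathbb S^1$ of the curves
\[ \gamma_1,\gamma_2,\dots,\gamma_{2n}\ =\ h,\ v_{\sigma(1)},\ h,\ v_{\sigma(2)},\ \dots,\ h,\ v_{\sigma(n)}, \]
placed on successive levels. We extend the sequence $(\gamma_t)$ periodically.

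\subsection{Paths of polygons}

Let $\calC$ be the space of configurations $p=(0=p_{-1}<p_0<\dots<p_n=1)$, with $p_\infty=\infty$. Each $p$ identifies $S$ with $S_p=\CC\smallsetminus\{p_{-1},\dots,p_n\}$ and $P$ with its upper half. Give $S_p$ its hyperbolic metric. Let $\ell_\beta$ be the length of a closed geodesic $\beta$, and let $\iota(\zeta)$ be the minimum of $1$ and the injectivity radius at $\zeta$.

Fix a small absolute constant $\varepsilon>0$. We use the following standard facts about geodesics $\beta$ with $\ell_\beta\le\varepsilon$. Their collars are disjoint, and in the collar of $\beta$ we have $\iota\asymp\ell_\beta\cosh r$ at distance $r$ from $\beta$. Each such $\beta$ meets its mirror image and hence equals it, so $\beta\cap P$ is the common perpendicular of two sides. By Teichm\"uller's annulus theorem, the diameter of the set of punctures enclosed by $\beta$ is less than $\frac1{20}$ of its distance to the other punctures. Finally, a subset of $\calC$ is relatively compact if all lengths are bounded below on it.

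The cotangent space of $\calC$ consists of the integrable quadratic differentials $q=\sum c_i(z-p_i)^{-1}dz^2$ with $c_i$ real. The usual pairing $\Re\int q\mu$ with a Beltrami differential $\mu$ equals $-\pi\sum c_i\dot p_i$.

\begin{definition}[Atoms and cost]
Let $\xi$ be a hyperbolic unit tangent vector at $\zeta\in P$. The \emph{atom} $(\zeta,\xi)$ is the tangent vector to $\calC$ that pairs with each $q$ to give $-\Re q(\xi,\xi)$. Up to an affine vector field it is
\begin{equation}\label{Eq:Atom}
\dot p_i=\frac1\pi\Re\frac{\xi^2}{\zeta-p_i}.
\end{equation}
A \emph{path} is a piecewise $C^1$ curve in $\calC$ whose velocity is written as a finite combination of atoms $(\zeta_j,\xi_j)$ with coefficients $\lambda_j\ge0$, all piecewise continuous in time. Its \emph{cost} is $\int\sum_j\lambda_j\,\iota(\zeta_j)^{-2}\,ds$. It \emph{serves} $\sigma$ if there are successive times at which $\gamma_1,\dots,\gamma_{2n+1}$ have length at most $\varepsilon$.
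\end{definition}

We will often use the fact that
\begin{equation}\label{Eq:Sum}
\sum_D e^{-2d(\zeta,D)}\lesssim1
\end{equation}
for every $\zeta\in\HH^2$ and every family of disjoint unit discs $D$.

\subsection{Renormalized volume}

Let $Y=\HH^3/\Gamma$ be geometrically finite, with incompressible conformal boundary of area $\mathcal A$. Cusps of both ranks are allowed. Let $\Omega$ be the domain of discontinuity, $\rho$ its Poincar\'e metric, and $\varphi$ the Schwarzian derivative of the Riemann maps onto its components. By Nehari's theorem $|\varphi|\le\frac32$ in the hyperbolic norm. With $\nu_x$ the visual metric from $x$, put
\[ b(x)=\log\sup_\Omega(\nu_x/\rho),\qquad U_r(Y)=\{b\le r\}/\Gamma. \]
We recall some properties of these sets; see \cite{KS,BBB1}. The function $\max(b,0)$ lies between the distance to the convex core and that distance plus $\log2$. For $r\ge1$ the set $U_r$ is convex. Its boundary is the Epstein surface, which the conformal boundary parametrises with principal stretch factors
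\begin{equation}\label{Eq:Epstein}
\tfrac12\bigl(e^r+e^{-r}(1\pm2|\varphi|)\bigr).
\end{equation}
Integrating the area, we see that there is a number $V_R(Y)$ with
\begin{equation}\label{Eq:VR}
\bigl|\Vol U_r(Y)-\mathcal A(e^{2r}/8+r/2)-V_R(Y)\bigr|\le\mathcal Ae^{-2r}\qquad(r\ge1).
\end{equation}
In particular $V_R(Y)\ge-2\mathcal A$. This number is the \emph{renormalized volume}. Its derivative along a Beltrami differential $\mu$ on the conformal boundary is
\begin{equation}\label{Eq:Var}
dV_R(\mu)=c_0\Re\int\varphi\mu,
\end{equation}
where $c_0>0$ depends only on conventions. See \cite{KS,BBB1}, and for manifolds with cusps \cite[Theorem 2]{GMR} and \cite{VP}.

We also need the filling theorem of Futer, Purcell and Schleimer.

\begin{theorem}[{\cite[Theorem 1.3]{FPS}}]\label{Thm:Fill}
For every $\eta>0$ there is $L$ with the following property. Let $Z$ be a tame hyperbolic $3$-manifold, and fill a rank two cusp along a slope of normalized length at least $L$. The result has a hyperbolic structure $Y$ with the same end invariants as $Z$, and the $\eta$-thick part of $Y$ has a $(1+\eta)$-bilipschitz embedding in $Z$.
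\end{theorem}

The next lemma is a variant of the continuity results in \cite{GMR,VP}.

\begin{lemma}\label{Lem:Semi}
Let $Y_j$ and $Z_j$ be manifolds as above, with the same fixed $\mathcal A$ and with $V_R$ bounded above. Suppose that the $\eta_j$-thick part of $Y_j$ has a $(1+\eta_j)$-bilipschitz embedding $f_j$ in $Z_j$, where $\eta_j\to0$. Then $\limsup\,(V_R(Y_j)-V_R(Z_j))\le0$.
\end{lemma}

\begin{proof}
By \eqref{Eq:VR}, the volumes of $U_r(Y_j)$ and $U_r(Z_j)$ are bounded for each $r\ge1$. Every point of a convex core lies on a geodesic ray in the core, and $U_2$ contains the unit neighbourhood of this ray. Hence the injectivity radius is bounded above on all the cores. Fix $r\ge1$.

First fix $\eta>0$, and let $x_j$ be a point of $U_r(Y_j)$ in the $\eta$-thick part. After passing to a subsequence, the groups of $(Y_j,x_j)$ and $(Z_j,f_j(x_j))$ converge geometrically to the same group $G$, and both sequences of limit sets converge in the Hausdorff topology. Both limits contain the limit set $\Lambda(G)$. We show equality as in \cite[Chapter 2]{McM}. A ray from $x_j$ to a limit point stays within bounded distance of the convex hull, so each of its points is moved a bounded distance by a nontrivial element. This property passes to the limit, and it prevents the limiting ray from ending outside $\Lambda(G)$. So the limit sets of the $Y_j$ converge to $\Lambda(G)$, which therefore has at least two points. Then $f_j(x_j)$ is also within bounded distance of the core, and the same argument applies to $Z_j$. By the Carath\'eodory kernel theorem and Koebe's theorem, $e^{b(x_j)}$ and $e^{b(f_j(x_j))}$ have the same limit. Thus $f_j$ maps the $\eta$-thick part of $U_r(Y_j)$ into $U_{r+o(1)}(Z_j)$.

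Next we bound the thin part. Let $v(D)$ be the volume of the part of $U_r(Y_j)$ at depth greater than $D$ in the Margulis tubes and cusps, and let $a(D)$ be the area of the corresponding part of $\partial U_r(Y_j)$. The outward radial unit vector field has divergence at least $2$, so $2v\le-v'+a$. Hence $v(2D)\le e^{-2D}v(0)+a(D)/2$. Seen from a point of $\partial U_r$ at large depth, some nontrivial element is close to the identity. By Koebe's theorem $\Omega$ contains a disc of definite visual radius about the corresponding point at infinity. That point therefore lies in a very thin part of the conformal boundary. Such parts have small area, so $a(D)\to0$ uniformly in $j$, by \eqref{Eq:Epstein}. Consequently the $\eta$-thin part of $U_r(Y_j)$ has volume tending to $0$ with $\eta$, uniformly in $j$.

The two steps give $\Vol U_r(Y_j)\le\Vol U_r(Z_j)+o(1)$. Now let $r\to\infty$ in \eqref{Eq:VR}.
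\end{proof}

\section{Volume and straight-line programs}

\begin{theorem}\label{Thm:SLP}
For all $n\ge2$ and all $\sigma$, we have $\Vol(M_\sigma)\asymp\SLP(\sigma)$.
\end{theorem}

The proof occupies this section. We bound the volume by the length of a program, the cost of a path by the volume, and the length of a program by the cost of a path.

\subsection{The upper bound}

\begin{proposition}\label{Prop:Upper}
We have $\Vol(M_\sigma)\lesssim\SLP(\sigma)$.
\end{proposition}

\begin{proof}
If the fundamental group of a finite-volume hyperbolic $3$-manifold has a presentation with $T$ relators, each of length at most three, then the volume is at most $\pi T$. This is due to Cooper \cite{Cooper} for closed manifolds and to Delzant and Potyagailo \cite{DP} in general.

Let $H$ be $P\times\mathbb S^1$ with the $2n$ arcs $\gamma_t\cap P$ removed. Then $M^\circ$ is the double of $H$ along $n+3$ punctured annuli, one for each side of $P$. The group $\pi_1(H)$ is free on the meridians $x_t$ of the copies of $h$, the meridians $y_t$ of the $v_{\sigma(t)}$, and the vertical loop $\tau$ near $p_0$. Take a vertical path over a point of $P$, and close it up using horizontal paths and the vertical line near $p_0$. This loop reads, in order, the meridians of the arcs that separate the point from $p_0$. So the group of the annulus over gap $\sigma(t)$ is generated by
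\[ w_t^-y_t(w_t^-)^{-1}\qquad\text{and}\qquad w_t^-w_t^+\tau. \]
The groups of the annuli over $\sL$, $\sB$ and $\sR$ have $O(n)$ generators. Each is a product of boundedly many letters, words $x_1\cdots x_t$ or $y_1\cdots y_t$, and their inverses.

Thus a program of length $O(\SLP(\sigma))$ produces the generators of all these groups. Present each of the two copies of $\pi_1(H)$ with one extra generator and one relator for each step of the program. By van Kampen's theorem, doubling adds stable letters and $O(n)$ relators of length at most four. After subdividing these relators, the inequality above applies.
\end{proof}

\subsection{From volume to paths}

\begin{proposition}\label{Prop:Path}
Some path of cost $O(\Vol(M_\sigma))$ serves $\sigma$.
\end{proposition}

Fix $p^\circ\in\calC$ and a large integer $k$, and put $T=2nk$. For $1\le t\le T+1$, let $Y_t$ be $S\times[0,1]$ with $\gamma_t,\dots,\gamma_T$ removed from successive levels. We call $S\times\{0\}$ its front. Since $Y_t$ is the part of the infinite cyclic cover of $M^\circ$ between two incompressible surfaces, it is a pared manifold. By Thurston's hyperbolization theorem and Ahlfors--Bers theory, it has a unique minimally parabolic, geometrically finite structure $Y_t(p)$ with conformal boundary $S_p$ at the front and $S_{p^\circ}$ at the back. By uniqueness, the reflection of $S$ is a symmetry of $Y_t(p)$. So the differential $\varphi$ on the front is a cotangent vector to $\calC$. Put $W_t(p)=V_R(Y_t(p))/c_0$. Then $W_t\ge-O(n)$, and \eqref{Eq:Var} gives
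\begin{equation}\label{Eq:dW}
dW_t(\zeta,\xi)=-\Re\varphi(\xi,\xi)\in[-\tfrac32,\tfrac32].
\end{equation}

\begin{lemma}\label{Lem:Start}
We have $W_1(p^\circ)\le Ck\Vol(M^\circ)+O_\sigma(1)$, where $C$ is absolute and the last term is independent of $k$.
\end{lemma}

\begin{proof}
By the theorem of Gromov and Thurston, the compact core of $M^\circ$ has a relative fundamental cycle of $\ell^1$-norm $O(\Vol(M^\circ))$. Add up $k-2j$ consecutive lifts of it to the infinite cyclic cover. Modulo the cusps, the boundary of the sum is the difference of two translates of a fixed $2$-cycle, which is homologous to a level surface. Choose $j$ large but independent of $k$, and add two fixed $3$-chains. We obtain a relative fundamental cycle of $Y_1$, of norm $O(k\Vol(M^\circ))+O_\sigma(1)$, that restricts to a fixed triangulation of $S$ at the front and at the back.

Realise this cycle in $U_1(Y_1(p^\circ))$, send its peripheral vertices to the cusp points, and straighten. By \eqref{Eq:Epstein}, both components of $\partial U_1$ are uniformly bilipschitz to $S_{p^\circ}$. So the straightening homotopy of the boundary sweeps out volume $O_\sigma(1)$. Near a puncture this follows by coning to the cusp point, since the cone on a surface has volume at most half its area. Hence $\Vol U_1$ is at most a constant times the norm, plus $O_\sigma(1)$. Now apply \eqref{Eq:VR}.
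\end{proof}

An atom is \emph{tangent to $\gamma$} if $\zeta$ lies on the geodesic $\gamma$ and $\xi$ is tangent to it. The next lemma says that there is always a definite direction of descent.

\begin{lemma}\label{Lem:Slope}
For $t\le T$ and $p\in\calC$, some atom tangent to $\gamma_t$ has $dW_t\le-\frac12$.
\end{lemma}

\begin{proof}
Parametrise $\gamma_t\subset S_p$ by arc length, and extend the parameter to a holomorphic coordinate. In this coordinate the developing map to $\Omega$ has Schwarzian derivative $\varphi-\frac12$. So its holonomy along $\gamma_t$ is the monodromy of the equation
\[ f''+\tfrac12(\varphi-\tfrac12)f=0. \]
This holonomy is parabolic, because $\gamma_t$ is homotopic into the first rank two cusp of $Y_t$. Hence there is a nonzero periodic or antiperiodic solution $f$. Multiplying by $\bar f$ and integrating gives
\[ \int_{\gamma_t}(\Re\varphi-\tfrac12)|f|^2=2\int_{\gamma_t}|f'|^2\ge0. \]
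So $\Re\varphi\ge\frac12$ at some point, which by symmetry may be taken in $P$.
\end{proof}

We must keep other curves from being pinched. Choose a smooth function $F\ge0$ with $0\le F'\le1$, such that $F=0$ on $[0,1/\varepsilon]$ and $F'=1$ on $[2/\varepsilon,\infty)$. Put $E=\sum_\beta F(1/\ell_\beta)$, summed over the simple closed geodesics. Let $E_\gamma$ be the same sum without the term for $\gamma$.

\begin{lemma}\label{Lem:Thin}
Let $\gamma=\gamma_t$, and consider an atom $(\zeta,\xi)$ tangent to $\gamma$.
\begin{enumerate}
\item If $\ell_\gamma\ge\varepsilon/2$, then $dE_\gamma\le C-c\,\iota(\zeta)^{-2}$.
\item If $\ell_\gamma\le\varepsilon$, then $dE_\gamma\le C$ and $d\ell_\gamma\le-0.6$.
\end{enumerate}
Here $c,C>0$ are absolute.
\end{lemma}

\begin{proof}
Gardiner's formula \cite{Gardiner} gives
\[ d\ell_\beta=-\frac2\pi\sum_{\tilde\beta}\frac{\cos2\psi}{\cosh^2d(\zeta,\tilde\beta)}. \]
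The sum is over the lifts of $\beta$, and $\psi$ is the angle between $\xi$ and the curve through $\zeta$ equidistant from $\tilde\beta$. Suppose that $\ell_\beta\le\varepsilon$ and that the collar of $\tilde\beta$ does not contain $\zeta$. Then the term is $O(\ell_\beta^2e^{-2d})$, where $d$ is the distance from $\zeta$ to the collar. These collars are disjoint. By \eqref{Eq:Sum}, all such terms together contribute $O(1)$ to $dE_\gamma$. For the same reason $d\ell_\gamma=-2/\pi+O(\ell_\gamma^2)$ when $\ell_\gamma\le\varepsilon$, and (2) follows.

For (1), at most one term remains, and it contributes $O(\iota(\zeta)^{-2})$. So we may assume that $\iota(\zeta)$ is very small. Simple closed geodesics avoid the cusps, so $\zeta$ lies deep in the collar of some $\beta\ne\gamma$ with $\ell_\beta<\varepsilon/2$. By the collar lemma, $\gamma$ crosses $\beta$. The collar meets $P$ in a thin strip between two sides. The arc $\gamma\cap P$ ends on neither of them, since distinct perpendiculars to one side are disjoint. So it runs along the strip, and $\psi$ is close to $\pi/2$. The remaining term then contributes at most $-c\,\iota(\zeta)^{-2}$.
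\end{proof}

After a slight weakening of the constants, the inequalities in Lemmas~\ref{Lem:Slope} and~\ref{Lem:Thin} persist when $p$ varies a little. They are also linear in the tangent vector. So a partition of unity gives continuous vector fields that satisfy them and are locally finite convex combinations of atoms.

\begin{lemma}\label{Lem:Remove}
If $\gamma_t$ has length at most $\varepsilon$ in $S_p$, then $W_{t+1}(p)\le W_t(p)+1$.
\end{lemma}

\begin{proof}
Put $\gamma=\gamma_t$, and follow a vector field satisfying Lemma~\ref{Lem:Thin}(2). Along the way $E_\gamma$ stays bounded. So the flow continues until $\ell_\gamma$ tends to $0$, which takes time at most $2\varepsilon$. By \eqref{Eq:dW}, each of $W_t$ and $W_{t+1}$ changes by at most $3\varepsilon$. It is therefore enough to prove that $\limsup(W_{t+1}-W_t)\le0$ along the flow.

Normalise the cusp group of $\gamma$ in $Y_t$ to be $\langle z+1,z+m\rangle$, where $z+1$ is the longitude and $z+m$ is the meridian. The longitude preserves a component $\Omega_0$ of $\Omega$ that covers the front, and it generates the stabiliser of $\Omega_0$ in the cusp group. Hence the annulus $\Omega_0/\langle z+1\rangle$, of modulus $\pi/\ell_\gamma$, embeds in the torus $\CC/\langle1,m\rangle$. This gives $|\Im m|\ge\pi/\ell_\gamma$. The normalized length of the meridian is at least $|\Im m|^{1/2}$, so it tends to infinity. Filling the meridian yields $Y_{t+1}$, and we conclude by Theorem~\ref{Thm:Fill} and Lemma~\ref{Lem:Semi}.
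\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Path}]
Put $\Theta_t=W_t+\kappa E$, where $\kappa>0$ is a small absolute constant. Where $\ell_{\gamma_t}\ge\varepsilon$ we have $dE=dE_{\gamma_t}$. By Lemmas~\ref{Lem:Slope} and~\ref{Lem:Thin}(1), this region carries a vector field along which $\Theta_t$ decreases at least $c$ times as fast as cost accumulates. Cost accumulates at rate at least $1$, and $W_t$ is bounded below. So a trajectory has bounded duration and $E$ is bounded on it. It therefore stays in a compact set until it reaches $\ell_{\gamma_t}=\varepsilon$.

Start at $p^\circ$. For $t=1,\dots,T$ in turn, follow this field until $\ell_{\gamma_t}\le\varepsilon$. By Lemma~\ref{Lem:Remove}, replacing $\Theta_t$ by $\Theta_{t+1}$ then adds at most $1$. The total cost is thus
\[ \lesssim\Theta_1(p^\circ)+T+O(n)\lesssim k\Vol(M_\sigma)+O_\sigma(1), \]
by Lemma~\ref{Lem:Start} and $n\lesssim\Vol(M_\sigma)$. The path contains $k-1$ consecutive subpaths that serve $\sigma$. For large $k$, the cheapest of them has cost $O(\Vol(M_\sigma))$.
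\end{proof}

\subsection{From paths to programs}

\begin{proposition}\label{Prop:Program}
If a path of cost $A$ serves $\sigma$, then $\SLP(\sigma)\lesssim n+A$.
\end{proposition}

\begin{proof}
We produce the words $w_t^-$. The same argument for the reversed path and the letters $y_t^{-1}$ produces the inverses of the $w_t^+$.

Represent the velocity of the path by harmonic Beltrami differentials. By Ahlfors' lemma, this identifies all the polygons with $P$ in such a way that the derivative of the hyperbolic metric is pointwise bounded by a constant times the size of the differential. By the formula for the Bergman kernel, this size is at most a constant times
\[ m(z)=\sum_j\lambda_j\sum_{\tilde\zeta_j}e^{-2d(z,\tilde\zeta_j)}, \]
where $\tilde\zeta_j$ runs over the orbit of $\zeta_j$ under the reflection group of $P$. The function $\log m$ is $2$-Lipschitz.

\emph{Sites.} Begin with a maximal $1$-separated subset of $P$, whose points we call \emph{sites}. A site $z$ dies when the integral of $m(z)$ since its birth reaches a small absolute constant. Thus distances in the ball of radius $100$ about $z$ change by a factor of at most $1.1$ during its life. When $z$ dies, we add new sites within distance $3$ of $z$, each at distance at least $1$ from all living sites, until no more fit. At all times the sites are $\frac12$-separated and every point of $P$ is within distance $2$ of one. Each death causes $O(1)$ births.

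A unit disc about $z\in\HH^2$ contains $O(1/\iota(z))$ reflected copies of sites. Hence the sum of $m$ over all sites is at most a constant times
\[ \sum_j\lambda_j\int_{\HH^2}e^{-2d(\zeta_j,z)}\iota(z)^{-1}\,dA(z). \]
In each integral the thick part contributes $O(1)$. The thin part consists of disjoint horoballs and collars, in which $1/\iota$ is comparable to the exponential of the depth. One at distance $d>0$ from $\zeta_j$ contributes $O(e^{-2d})$, and one containing $\zeta_j$ contributes $O(1/\iota(\zeta_j))$. By \eqref{Eq:Sum} the integral is $O(1/\iota(\zeta_j))$. So there are $O(A)$ deaths and births in all.

\emph{Words.} Form a graph whose vertices are the living sites, the sides $\sL$ and $\sR$, and the gaps not yet served. At its birth, a site is joined to all vertices within distance $20$. Then a site is always joined to every vertex within distance $10$, and to none beyond distance $30$. Sites have bounded degree, since the sides bound disjoint half-planes.

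Give each vertex $z$ a word $W(z)$, initially trivial. A new site copies the word of an old site within distance $2$. When $v_{\sigma(t)}$ is served, its arc cuts $P$ into a left and a right part. We delete gap $\sigma(t)$, and multiply the words of all vertices in the right part on the right by $y_t$. At that moment gap $\sigma(t)$ has the word $w_t^-$. The word of $\sL$ is always trivial, and that of $\sR$ is $y_1\cdots y_{t-1}$ just before this step.

The program does not compute every $W(z)$. It maintains the word of $\sR$, and the element $W(z)W(z')^{-1}$ for each edge $zz'$. Initially all of these are trivial. The element on a new edge is a product along an old edge path of bounded length, so a birth takes $O(1)$ steps.

Now consider the moment when $v_{\sigma(t)}$ is served. Its arc is short, so only $O(1)$ edges join the left part to the right part, and only their elements change. If we know $W(z)$ for one site $z$ near the arc, then $O(1)$ steps suffice to update them and to produce $w_t^-$.

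To find such a $W(z)$, recall that $h$ was served just before. At that time every point of $\sB$ was within distance $2$ of $\sL\cup\sR$. So every site that was alive then, and is now within distance $2$ of $\sB$, is joined to $\sL$ or $\sR$. Walk along $\sB$ from the foot of the arc, through sites within distance $2$ of $\sB$, until such a site is reached. All earlier sites on the walk were born after $h$ was served. Multiplying along the walk gives $W(z)$. Each birth is charged for only one value of $t$, so the program has length $O(n+A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:SLP}]
The upper bound on the volume is Proposition~\ref{Prop:Upper}. The lower bound follows from Propositions~\ref{Prop:Path} and~\ref{Prop:Program}, since $n\lesssim\Vol(M_\sigma)$.
\end{proof}

\section{Volume and binary search trees}

\begin{theorem}\label{Thm:BST}
There is an absolute constant $C$ such that, for all $n\ge2$ and all $\sigma$,
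\[ \exp\bigl(-C\,4^{\log^*n}\bigr)\OPT(\sigma)\le \Vol(M_\sigma)\le C\,\OPT(\sigma). \]
\end{theorem}

The upper bound comes from the following observation.

\begin{lemma}\label{Lem:TreeProgram}
We have $\SLP(\sigma)\lesssim\OPT(\sigma)$.
\end{lemma}

\begin{proof}
Let $G_i$ be the ordered product of the letters $y_s$ seen so far with $\sigma(s)\le i$. At a node $j$ whose subtree has keys $i+1,\dots,l$, store $G_lG_i^{-1}$ and $G_jG_{j-1}^{-1}$. A rotation needs $O(1)$ group operations. When $\sigma(t)$ is the root, $w_t^-$ is stored at its left child, or is trivial if there is none. Appending $y_t$ changes only the two elements at the root, and takes $O(1)$ operations. For the $w_t^+$, reverse time.
\end{proof}

\subsection{From paths to trees}

We first extend a path to a flow on the whole real line.

\begin{lemma}\label{Lem:Motion}
Along a path of cost $A$, the points $p_i$ move by a time-dependent vector field
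\[ V(x)=\lambda x+\lambda'+\Re\int\frac{d\mu(\zeta)}{\zeta-x}. \]
Here $\lambda,\lambda'$ are real, and $\mu$ is a complex measure on the upper half-plane whose mass $\|\mu\|=\int(\Im\zeta)^{-2}\,d|\mu|$ has time integral $O(A)$. The supports of the measures and the second derivatives of the fields are bounded along the path.
\end{lemma}

\begin{proof}
It suffices to treat one atom \eqref{Eq:Atom}. Let $d$ be the Euclidean distance from $\zeta$ to the nearest puncture. Koebe's theorem, applied to an embedded hyperbolic disc about $\zeta$, gives $|\xi|/d\lesssim1/\iota(\zeta)$. If $\Im\zeta\ge d/4$, take a point mass at $\zeta$. Otherwise put $\Pi(z)=((z-\Re\zeta)^2-d^2/4)^4$. Cauchy's formula on the circle $|z-\Re\zeta|=d/2$ gives
\[ \frac1{\zeta-p_i}=\frac1{2\pi\mathrm i}\oint\frac{\Pi(z)}{\Pi(\zeta)(z-\zeta)}\,\frac{dz}{z-p_i}. \]
On this circle $|\Pi(z)/\Pi(\zeta)|\lesssim(\Im z/d)^4$. After taking real parts we may reflect the lower half of the circle to the upper half. In both cases $\|\mu\|\lesssim|\xi|^2/d^2$.
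\end{proof}

From now on $\HH^2$ is the upper half-plane with its own hyperbolic metric. We maintain an infinite forest of intervals. Each \emph{node} is a bounded interval $I=[x_1,x_3]$, split at a point $x_2$ into two children. All three points move with the flow. The \emph{balance} of $I$ is the length of its shorter child divided by $|I|$. There are three trees. One has root $[0,1]$. The other two have no root, and their nodes exhaust $(-\infty,0]$ and $[1,\infty)$. Initially all balances are at least $0.4$, and no split point is one of the $p_i$.

When a balance falls to $0.1$ we \emph{repair} the node by the rule for weight-balanced trees \cite{BM}. Rescale and reflect so that $I=[0,1]$ is split at $0.9$, and let its left child be split at $x\in[0.09,0.81]$.
\begin{itemize}
\item If $x\ge\frac13$, split $I$ at $x$, and $[x,1]$ at $0.9$.
\item Otherwise let $[x,0.9]$ be split at $x'$. Split $I$ at $x'$, then $[0,x']$ at $x$, and $[x',1]$ at $0.9$.
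\end{itemize}
A repair is a single or a double rotation, and we regard it as replacing at most three nodes by new ones. In the second case $0.9x+0.09\le x'\le0.1x+0.81$. A direct check shows that in both cases the new nodes have balance greater than $0.105$. A new node therefore needs a definite time before it can trigger a repair. Nodes that are very short, very long or very far away never trigger one, because the flow is nearly affine on them. So the number $N$ of repairs is finite.

\begin{lemma}\label{Lem:Rotations}
If the path serves $\sigma$, then $\OPT(\sigma)\lesssim n+N$.
\end{lemma}

\begin{proof}
The tree on $[0,1]$ induces a finite binary tree with leaves $p_{-1},\dots,p_n$. This is a search tree on the keys $0,\dots,n$, where key $j$ stands for the interval $(p_{j-1},p_j)$. A repair changes it by at most two rotations.

When $h$ is served, $p_0>0.9$, so key $0$ is the root. When $v_j$ is served, $p_{j-1}<p_j/20$. The right endpoints of consecutive nodes containing the point $0$ have ratio at least $0.1$, so one of them lies in $(p_{j-1},p_j)$. Hence key $j$ is an ancestor of key $0$. A rotation changes the depth of key $0$ by at most one. So the depth of key $j$ is at most the number of rotations since $h$ was last served. Insert rotations that bring $j$ to the root and back again. This multiplies the number of rotations by at most three. Finally delete key $0$, which has no left child, from all the trees.
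\end{proof}

\subsection{Counting the repairs}

\begin{proposition}\label{Prop:Count}
For a path of cost $A$ we have $N\le\exp(C4^{\log^*N})\,A$, with $C$ absolute.
\end{proposition}

The mass $\|\mu\|$ controls how far the flow is from being projective, whereas balance is an affine notion. So a repair may be caused by a part of the flow that is nearly projective. We will show that such a repair forces exponentially many others around it. To compare these at a common time we need the next lemma. It is a Lipschitz form of the recursion of Beimel, Nissim and Stemmer \cite{BNS}, and we include a proof.

Call a function $f\colon\{1,\dots,N\}\to[0,1]$ \emph{peaked} if it attains the value $1$ and its superlevel sets are intervals.

\begin{lemma}\label{Lem:Sample}
One can assign to each peaked $f$ a probability measure $\pi_f$ on $\{f>0\}$ so that the total variation distance between $\pi_f$ and $\pi_{f'}$ is $O(4^{\log^*N}\|f-f'\|_\infty)$.
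\end{lemma}

\begin{proof}
Let $L(N)$ denote the Lipschitz constant to be bounded. For $N\le2$, normalise $f$. For $N\ge3$, let $A_l$ be the $2^l$-th largest value of $f$, with $A_l=0$ if $2^l>N$. The function
\[ g(l)=\min\{1,\ (4A_l-1)_+,\ (3-4A_{l+1})_+\},\qquad 0\le l\le\log_2N, \]
is peaked, and is $4$-Lipschitz in $f$. Choose $l$ according to $\pi_g$. Then $\{f>\frac14\}$ contains a multiple of $2^l$, and $\{f\ge\frac34\}$ has fewer than $2^{l+1}$ points. Give each multiple $x$ of $2^l$ the weight
\[ \min\Bigl\{f(x),\ \bigl(\max_{|x'-x|\le2^l}f(x')-\tfrac34\bigr)_+\Bigr\}. \]
At most four weights are nonzero, and each is $1$-Lipschitz in $f$. Moving from a maximum of $f$ towards a multiple in $\{f>\frac14\}$, the first multiple we meet has weight at least $\frac14$. Choose $x$ in proportion to its weight. This gives $L(N)\le4L(\lfloor\log_2N\rfloor+1)+32$, and the lemma follows.
\end{proof}

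\begin{proof}[Proof of Proposition~\ref{Prop:Count}]
We use a large constant $r$, and then a small constant $\delta$ depending on $r$. Both are absolute in the end. Constants marked $C_r$ may depend on $r$, and the others do not. Put
\[ R=C_r4^{\log^*N},\qquad\delta_1=\delta e^{-R}/C_r. \]

\emph{Step 1: strain.} The \emph{apex} of a node $I$ is the point $z_I\in\HH^2$ at height $|I|$ above its midpoint. Since all balances are at least $0.1$, a unit disc contains $O(1)$ apexes, and every point of $\HH^2$ is within bounded distance of an apex.

We have $V=\Re G$ on $\RR$, where $G(z)=\lambda z+\lambda'+\int(\bar\zeta-z)^{-1}d\bar\mu$ is holomorphic in $\HH^2$. Let $Q_z$ be the real part, on $\RR$, of the second order Taylor polynomial of $G$ at $z$. This real quadratic polynomial defines a Killing field of $\HH^2$. Put
\[ a(z)=\int\frac{(\Im z)^2}{|\bar\zeta-z|^4}\,d|\mu|,\qquad
\st(I)=\sum_{i=1}^3\int\frac{|I|^2}{|\bar\zeta-z_I|^3\,|\bar\zeta-x_i|}\,d|\mu|. \]
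The first integrand equals $(\Im\zeta)^{-2}/(16\cosh^4(d(z,\zeta)/2))$, so $\log a$ is $2$-Lipschitz. Also $a(z_I)\lesssim\st(I)$. The $z$-derivative of the Taylor polynomial is $\frac12G'''(z)(x-z)^2$. Measuring Killing fields in the norm based at $z$, we get
\begin{equation}\label{Eq:Killing}
\|Q_z-Q_{z'}\|_z\le C_r\,a(z)\qquad\text{if }d(z,z')\le2r,
\end{equation}
with an absolute constant when the distance is bounded absolutely. The Taylor remainder gives
\begin{equation}\label{Eq:Remainder}
|V(x_i)-Q_{z_I}(x_i)|\lesssim|I|\st(I).
\end{equation}
Moreover
\begin{equation}\label{Eq:Strain}
\sum_I\st(I)\lesssim\|\mu\|.
\end{equation}
To see this, fix $\zeta$. Nodes with $|\bar\zeta-z_I|\ge4|I|$ have integrand $O((\Im\zeta)^{-2}e^{-2d(z_I,\zeta)})$, and \eqref{Eq:Sum} applies. The other nodes have $|I|\ge\Im\zeta/4$. There are $O(1)$ of them for each dyadic range of lengths, and their integrand is $O(1/(|I|\Im\zeta))$.

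\emph{Step 2: epochs and frames.} Divide the life of each node into \emph{epochs}. An epoch ends when the node is replaced, or when the integral of $\st$ over the epoch reaches $\delta_1$. Call an epoch \emph{quiet} if it is the entire life of a node that triggers a repair. Let $\mathcal E$ be the number of epochs that end, and $\mathcal Q$ the number of quiet ones. By \eqref{Eq:Strain},
\begin{equation}\label{Eq:Epochs}
\mathcal E\le3N+O(A/\delta_1),\qquad N\le\mathcal Q+O(A/\delta_1).
\end{equation}
We will show that $\mathcal Q\le\mathcal E/6$. Then $N\lesssim A/\delta_1$, which is the proposition.

Let $\alpha$ be an epoch, with last time $s_\alpha$. Define its \emph{frame} $g_\alpha(s)\in\mathrm{PSL}_2(\RR)$ and its \emph{position} $z_\alpha(s)=g_\alpha(s)(\mathrm i)$, for all times $s$, by
\[ \dot g_\alpha g_\alpha^{-1}=Q_{z_\alpha}, \]
where $g_\alpha(s_\alpha)$ is the affine map taking $\mathrm i$ to the apex. Its \emph{clock} is $\tau_\alpha(s)=\bigl|\int_{s_\alpha}^sa(z_\alpha)\bigr|$. The following two facts come from integrating \eqref{Eq:Killing} and \eqref{Eq:Remainder}.

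\begin{enumerate}
\item[(a)] During the epoch, the three points $g_\alpha^{-1}(x_i)$ move by $O(\delta_1)$, the position stays within bounded distance of the apex, and $\tau_\alpha=O(\delta_1)$.
\item[(b)] Suppose that $z_\alpha$ and $z_{\alpha'}$ are within distance $3r/2$ at some time. As long as either clock has run by at most $2\delta$ from that time, $g_\alpha^{-1}g_{\alpha'}$ changes by at most $C_r\delta$, and the rates of the two clocks agree up to a factor $C_r$.
\end{enumerate}
For (a), note that the $g_\alpha^{-1}(x_i)$ move at speed $O(\st)$ while the position is near the apex. As long as they have moved little, the position stays near the centre of the ideal triangle $x_1x_2x_3$, and hence near the apex. For (b), the derivative of $g_\alpha^{-1}g_{\alpha'}$ is given by $Q_{z_{\alpha'}}-Q_{z_\alpha}$, and $\log a$ is Lipschitz.

\emph{Step 3: a quiet epoch has many followers.} Let $\alpha$ be quiet, with time interval $J=[s_0,s_\alpha]$. The balance of its node falls by at least $0.005$ during $J$. The balance is determined by the cross-ratio of $x_1,x_2,x_3,\infty$. By (a), the point $g_\alpha^{-1}(\infty)$ must therefore sweep out an arc of $\partial\HH^2$ whose visual length from $\mathrm i$ is at least an absolute constant.

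Choose at least $ce^r$ points $z'$ at distance $r$ from $\mathrm i$, in the directions of the middle third of this arc, and separated from one another by a large absolute constant. For each $z'$, take a node at time $s_0$ whose apex is within bounded distance of $g_\alpha(s_0)z'$. We call its current epoch $\alpha'$ a \emph{follower} of $\alpha$. Distinct points $z'$ give distinct followers.

We claim that $\alpha'$ ends during $J$. Seen from $z'$, the swept arc covers all of the circle except for a set of size $O(e^{-r})$. The three points of the node, viewed in the frame $g_\alpha$, are a definite visual distance apart, so one of them is well inside the arc. If $\alpha'$ lasted throughout $J$, then by (a) and (b) this point would stay almost fixed in the frame $g_\alpha$. It would then meet $g_\alpha^{-1}(\infty)$ at some time. This is impossible, since the flow keeps real points finite.

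\emph{Step 4: common times.} On the ordered set of repair times, define
\[ f_\alpha(s)=\min\Bigl\{1,\ \frac1R\Bigl(\log\frac\delta{\tau_\alpha(s)}\Bigr)_+\Bigr\} \]
for every epoch $\alpha$ that is quiet or a follower. Let $\alpha'$ be a follower of $\alpha$. By (a), (b) and the choice of $\delta_1$, both clocks are at most $\delta e^{-R}$ on $J$. So both functions equal $1$ at $s_\alpha$, and both are peaked. Also, the clocks truncated below at $\delta e^{-R}$ agree up to a factor $C_r$ while either is at most $\delta$. Thus $\|f_\alpha-f_{\alpha'}\|_\infty\le C_r/R$, where this constant does not depend on $R$. By Lemma~\ref{Lem:Sample} and the choice of $R$, the measures $\pi_{f_\alpha}$ and $\pi_{f_{\alpha'}}$ are at distance at most $\frac18$.

Finitely many probability measures on a finite set can be coupled so that any two samples differ with probability at most twice their total variation distance \cite{KT}. Use such a coupling to give each of these epochs a random time, its \emph{label}. Call a quiet epoch \emph{good} if at least half of its followers share its label. By Markov's inequality this has probability at least $\frac12$. Fix an outcome in which at least $\mathcal Q/2$ epochs are good. Note that $\tau_\alpha<\delta$ at the label of $\alpha$.

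\emph{Step 5: the spectral gap.} Fix a label $s$. Let $v(z)$ count the epochs with label $s$ whose position at time $s$ is within distance $1$ of $z$. Let $u(z)$ count the good ones among them.

Take a good epoch counted by $u(z)$. By (b), at least $ce^r/2$ of its followers have label $s$, and their positions at time $s$ are $2$-separated and lie in a ball $B(z,r+O(1))$. Conversely, a given epoch $\alpha'$ is a follower of only $O(1)$ of the epochs counted by $u(z)$. Indeed, the nodes of all such epochs are alive at time $s_{\alpha'}$, and by (a) and (b) their apexes are then within bounded distance of one another. It follows that
\[ e^ru(z)\lesssim\int_{B(z,r+O(1))}\min\{u(z),v(z')\}\,dA(z')
\le\sqrt{u(z)}\int_{B(z,r+O(1))}\sqrt{v}\,dA. \]
Integration over balls of radius $r+O(1)$ is an operator of norm $O(re^{r/2})$ on $L^2(\HH^2)$, by the Schur test with the function $(\Im z)^{1/2}$. Hence $\int u\lesssim r^2e^{-r}\int v$. Every labelled epoch ends, so summing over $s$ gives $\mathcal Q\lesssim r^2e^{-r}\mathcal E$. For large $r$ this yields $\mathcal Q\le\mathcal E/6$, as required.
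\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:BST}]
The upper bound follows from Proposition~\ref{Prop:Upper} and Lemma~\ref{Lem:TreeProgram}. For the lower bound, take the path of Proposition~\ref{Prop:Path}. Its cost satisfies $A\lesssim\Vol(M_\sigma)\lesssim\OPT(\sigma)\lesssim n^2$. Proposition~\ref{Prop:Count} first gives $N\lesssim N^{1/2}A$, so $N\lesssim n^4$ and $\log^*N\le\log^*n+O(1)$. It then gives $N\le\exp(C4^{\log^*n})\Vol(M_\sigma)$ for a larger $C$. Now apply Lemma~\ref{Lem:Rotations}.
\end{proof}

\section{Further discussion}

For fixed $n$, all loom links have the same list of direction vectors. The identity permutation has $\OPT=O(n)$. When $n$ is a power of two, the bit-reversal permutation has $\OPT\asymp n\log n$ \cite{Wilber}. Theorem~\ref{Thm:BST} therefore has the following consequence.

\begin{corollary}
There are hyperbolic complements of $6n+2$ rods with the same direction vectors whose volumes differ by a factor $(\log n)^{1-o(1)}$. Hence no function of the direction vectors alone is comparable to the volume with absolute constants.
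\end{corollary}

Our results leave three things open. They concern loom links, and do not give a formula for an arbitrary rod complement. The reflection symmetry is used both to move the punctures along a line and to prevent unwanted pinching. Next, $\SLP(\sigma)$ and $\OPT(\sigma)$ are defined by minimisation, and we have not given an efficient algorithm for either. Finally, we do not know whether the factor $\exp(C4^{\log^*n})$ can be replaced by a constant. It enters only through Lemma~\ref{Lem:Sample}, and every other step loses an absolute factor.

\end{document}
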